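# The Coulomb branch integral in any rank: existence and metric dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Coulomb branch integral of twisted $\mathcal N=2$ gauge theory exists in every rank, on every simply connected four-manifold of $b_2^+=1$, and does not depend on the regulator. For $SU(N)$ with 't Hooft flux of order $N$ it is piecewise constant in the period point when $\sigma\ge-10$. For $SU(3)$ this bound is sharp, and we compute the continuous metric dependence at $\sigma=-11$ in closed form.

## 1. Introduction

The Seiberg–Witten solution of $\mathcal N=2$ Yang–Mills theory turned Witten's path integral for the Donaldson invariants into a tool for computing them [1,2]. On a four-manifold $X$ of $b_2^+=1$ the answer contains a finite-dimensional integral over the Coulomb branch, which Moore and Witten defined and evaluated in rank one [3]. Mariño and Moore [4] (see also [5]) wrote down its analogue in rank $r$,

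$$Z_u=\int_{\mathcal M}[da\,d\bar a]\,A^\chi B^\sigma\,e^{U+S^2T}\,\Psi ,\tag{1}$$

and suggested that it can be written for any special Kähler geometry.

As it stands (1) diverges, and the singular loci of the integrand meet in a complicated way. In the sequel [6] a definition near these intersections was worked out in detail only for $SU(3)$. That paper finds that the Argyres–Douglas points can produce a continuous dependence on the metric only if $\sigma<-11$. It then argues from the blowup and wall-crossing formulae that none occurs for any $\sigma$. Later evaluations of $Z_u$ have been in rank one [7], where superconformal points are known to give such a dependence [3,8,9]. The integrand has recently been extended to $SU(N)$ QCD [10].

In this note we prove three results. Throughout, $X$ is simply connected with $b_2^+=1$ and period point $\omega$. A *correlator* is a coefficient of $Z_u$ as a power series in the sources.

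**(A)** *In any rank, for any Coulomb branch satisfying the two conditions of section 2.3, and for every $\omega$, each correlator has a finite regularized value. It is independent of the regulator and of the compactification of $\mathcal M$. This applies to pure $SU(N)$ theory for all $N$, all fluxes and all $\sigma$.*

**(B)** *In pure $SU(N)$ theory, if the flux has order $N$ in $H^2(X;\mathbf Z_N)$ and $\sigma\ge-10$, each correlator is locally constant in $\omega$ away from a locally finite set of walls.*

**(C)** *In pure $SU(3)$ theory with nonzero flux and $\sigma\le-11$, some correlator varies continuously inside a chamber. For $\sigma=-11$ the variation is given by (23).*

Thus the $SU(3)$ integral with nonzero flux is piecewise constant if and only if $\sigma\ge-10$, and the conclusion of [6] fails for $Z_u$ taken alone. This does not contradict the invariance of the full Donaldson–Witten function.

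The method extends the rule of [3,6], that phase integrals are done first, to a resolution of the singular locus. We combine it with the classical definition of principal values by analytic continuation [11]. The main new step is the estimate of section 3.3, which controls the terms that the phase integrals do not suppress.

## 2. The integrand

### 2.1 The lattice sum as a differential form

Let $L=H^2(X;\mathbf Z)$ and let $K\in L$ lift $w_2(X)$. We have $\chi=4-\sigma=2+b_2$. A duality frame is a symplectic basis $A^I,B_I$ of cycles. In a frame we have the couplings $\tau_{IJ}$, with $Y={\rm Im}\,\tau$, and the vector $V_I$ that defines the 2-observable. Put $\zeta=V\otimes S/2\pi$.

The fluxes $\lambda$ run over $\Gamma=\mathbf Z^r\otimes L+\mu$ and are weighted by $e^{2\pi i(\lambda,\nu)}$, where $\mu,\nu$ are rational. We write $\lambda_+=(\lambda,\omega)\in\mathbf R^r$ and $\lambda_-=\lambda-\lambda_+\omega$.

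Consider the Mathai–Quillen form [12]

$$\Phi(Y,v)=\int_{\mathbf R^r}d^r\xi\;e^{2\pi i\,\xi\cdot(v+iY\xi)}\bigwedge_I(dv+i\,dY\xi)_I .\tag{2}$$

It is closed, being the fiber integral of the closed form $e^{2\pi i\xi\cdot v'}d^r\xi\wedge d^rv'$ with $v'=v+iY\xi$. Let $\omega$ move along a path $\omega(\epsilon)$, and define

$$\Theta=\sum_{\lambda\in\Gamma}e^{2\pi i(\lambda,\nu)-i\pi(\lambda,\tau\lambda)-2\pi i(\lambda,\zeta)}\;\Phi(Y,\,2Y\lambda_+-i\zeta_+).\tag{3}$$

We discard $d\tau$ and $d\zeta$, since $\Theta$ will multiply a form of top holomorphic degree. Shifting $\xi\to\xi+i\lambda_+$ gives

$$\begin{aligned}\Theta=\sum_{\lambda}\;&e^{2\pi i(\lambda,\nu)-i\pi\lambda_+\bar\tau\lambda_+-i\pi(\lambda_-,\tau\lambda_-)-2\pi i(\lambda_-,\zeta)}\int d^r\xi\,e^{-2\pi\xi Y\xi+2\pi\zeta_+\cdot\xi}\\&\times\bigwedge_I\Big[\tfrac i2\,d\bar\tau\,(\lambda_++i\xi)+(2Y\lambda-i\zeta,\dot\omega)\,d\epsilon\Big]_I .\end{aligned}\tag{4}$$

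At $d\epsilon=0$ this is a constant multiple of the form $\Psi\,d^r\bar a$ of [4], with auxiliary field $b=4\pi i\xi$. Theta series of this type go back to Kudla and Millson [13].

### 2.2 Duality

Write the wedge product in (4) as an integral over Grassmann variables $\theta^I$, and put

$$\kappa_+=-\frac{1}{4\pi}\,\theta\cdot d\bar\tau,\qquad \kappa_-=\zeta_-+\frac i\pi\,Y\theta\,d\epsilon\,\dot\omega .$$

Doing the $\xi$ integral gives

$$\Theta=\det(2Y)^{-1/2}\,e^{\frac\pi2(\zeta,Y^{-1}\zeta)}\int d^r\theta\;e^{\pi\zeta_+Y^{-1}\kappa_+}\,\hat\vartheta ,\tag{5}$$

where

$$\hat\vartheta=e^{\frac\pi2\kappa_+Y^{-1}\kappa_+-\frac\pi2(\kappa_-,Y^{-1}\kappa_-)}\sum_\lambda e^{2\pi i(\lambda,\nu)-i\pi\lambda_+\bar\tau\lambda_+-i\pi(\lambda_-,\tau\lambda_-)-2\pi i\lambda_+\kappa_+-2\pi i(\lambda_-,\kappa_-)}$$

is the Siegel–Narain theta function.

Under a change of frame, with $\mathsf J=C\tau+D$, let $\zeta\to\mathsf J^{-t}\zeta$ and $\theta\to\bar{\mathsf J}\theta$. Then $\kappa_+\to\bar{\mathsf J}^{-t}\kappa_+$ and $\kappa_-\to\mathsf J^{-t}\kappa_-$, while $\zeta_+Y^{-1}\kappa_+$ is invariant. By Poisson summation $\hat\vartheta$ acquires the factor $\det\bar{\mathsf J}^{1/2}\det\mathsf J^{\,b_2^-/2}$ and a constant phase. The factors $\det Y^{-1/2}$ and $d^r\theta$ contribute $|\det\mathsf J|$ and $\det\bar{\mathsf J}^{-1}$. Hence $e^{-\frac\pi2(\zeta,Y^{-1}\zeta)}\Theta$ has holomorphic weight $b_2/2$.

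The characteristics transform in such a way that the function $\mathfrak m$ on cycles, valued in $L_{\mathbf Q}/L$ and defined by

$$\mathfrak m(A^I)=\mu^I,\quad\mathfrak m(B_I)=\nu_I,\quad\mathfrak m(\gamma+\gamma')=\mathfrak m(\gamma)+\mathfrak m(\gamma')+\tfrac12\langle\gamma,\gamma'\rangle K,\tag{6}$$

is independent of the frame. If $\gamma=n_IA^I$, the flux $n_I\lambda^I$ through $\gamma$ lies in the coset $\mathfrak m(\gamma)$.

### 2.3 The assumptions

Let $\mathcal M$ be a smooth quasi-projective variety of dimension $r$ carrying an algebraic family of principally polarized abelian varieties. In each frame let $\Omega=d^ra\,A^\chi B^\sigma$ be a holomorphic $r$-form, and let $U,V,T$ be holomorphic. Write

$$e^{U+S^2T}\,\Omega\wedge\Theta=\mathcal I+d\epsilon\wedge\mathcal K ,\tag{7}$$

so that $\mathcal I$ is the integrand of (1). We assume:

(i) $\Omega$ has weight $-b_2/2$, the quantities $U$ and $T+VY^{-1}V/8\pi$ are invariant, and the phases cancel, so that (7) is single-valued on $\mathcal M$.

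(ii) $\Omega,U,V,T$ are meromorphic in the boundary charts described in section 3.1.

Condition (i) is needed for (1) to have any meaning. Condition (ii) holds whenever these quantities are built algebraically from the moduli and the $A$-periods of algebraic differentials, because periods have moderate growth [14].

Since $\Phi$ is closed, so is (7). This gives the higher rank form of the variational formula of [3] (compare [6]):

$$\partial_\epsilon\mathcal I=d\mathcal K .\tag{8}$$

## 3. The integral exists

Choose a smooth projective compactification of $\mathcal M$ whose boundary has simple normal crossings. Locally the boundary is $z_1\cdots z_k=0$, with components $D_j$. A *regulator* is a positive function on $\mathcal M$ of the local form

$$h=e^{\varphi}\prod_j|z_j|^{2m_j},\qquad\varphi\text{ smooth},\quad m_j>0 .$$

In gauge theory one may take $h=|\Delta|^2(1+|u|^2)^{-d}$, where $\Delta$ is the discriminant and $d>\deg\Delta$.

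Fix a correlator. The integral $Z(s)=\int h^s\,\mathcal I$ converges for large ${\rm Re}\,s$. The precise form of (A) is that *$Z(s)$ extends holomorphically to ${\rm Re}\,s>0$, and*

$$Z_u=\lim_{s\to0^+}Z(s)\tag{9}$$

*exists and is independent of all choices.*

### 3.1 The integrand near the boundary

We use the monodromy and nilpotent orbit theorems [15]. They say that after a cover $z_j\to z_j^m$ there is a frame with invariant $A$-cycles in which

$$\tau=\tau^0(z)+\frac1{2\pi i}\sum_{j\le k}Q_j\log z_j .\tag{10}$$

Here $\tau^0$ is holomorphic, the $Q_j$ are nonnegative symmetric integer matrices, and ${\rm Im}\,\tau^0(0)$ is positive on their common kernel.

After rescaling the coordinates we may take the chart to be the closed unit polydisc, with ${\rm Im}\,\tau^0>0$ on it. Then

$$Y={\rm Im}\,\tau^0+\sum_j t_jQ_j,\qquad t_j=-\frac1{2\pi}\log|z_j|\ge0 .$$

We take $m$ so divisible that $(\lambda,Q_j\lambda)$ is even for all $\lambda\in\Gamma$. Finitely many such charts suffice, and we use a partition of unity.

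By (ii), our correlator is a finite sum of $\zeta$-derivatives of $\Theta$ at $\zeta=0$, multiplied by forms $\prod_jz_j^{-M_j-1}\times$(holomorphic) with $M_j\in\mathbf Z$. Insert (10) into (4). The terms are labeled by $\lambda$ and by the set $G$ of those $j$ for which the part $Q_j\,d\bar z_j/\bar z_j$ of $d\bar\tau$ is used. With respect to the measure $\prod_{j\le k}dt_j\,d\arg z_j\prod_{j>k}d^2z_j$, each term is

$$\prod_{j\le k}z_j^{\alpha_j-M_j}\,\bar z_j^{\,\beta_j}\;F(z,t),\qquad\alpha_j=-\tfrac12(\lambda_-,Q_j\lambda_-),\quad\beta_j=\tfrac12\lambda_+Q_j\lambda_+,\tag{11}$$

except that $\beta_j$ is increased by $1$ when $j\notin G$. Note that $\alpha_j,\beta_j\ge0$ and $\alpha_j-\beta_j\in\mathbf Z$.

We treat $t$ as a parameter independent of $z$, which is legitimate in an integral over phases. Then $F$ is smooth in $z$ on the closed polydisc. It and each of its $z$-derivatives is a finite sum of expressions

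$$F_0(z)\int d^r\xi\;e^{-2\pi\xi Y\xi}\,\det\big[\,Q_j(\lambda_++i\xi)_{j\in G},\ \dots\big]\;{\rm poly}(\xi,\lambda).\tag{12}$$

The omitted columns are constant vectors, and $|F_0|\le Ce^{-c|\lambda|^2}$.

### 3.2 The phase integrals

By Taylor's theorem, the $n$-th Fourier coefficient of a smooth function on a circle $|z|={\rm const}$ is $O(|z|^{|n|})$. The average of $z^{\alpha-M}\bar z^\beta F$ over $\arg z$ selects $n=M-\alpha+\beta$. It is therefore bounded by $|z|^\delta$ times a $C^p$ norm of $F$, where $p$ depends only on $M$ and

$$\delta=1\ \text{ if }\ \alpha+\beta\ge M+1,\qquad\delta=2\beta\ \text{ otherwise}.\tag{13}$$

In the first case, and when $n\le0$, this is the trivial bound. In the remaining case $0<n<2M+1$.

Apply this to each $z_j$ in turn. The inequality $\alpha_j+\beta_j<M_j+1$ allows only finitely many values of $Q_j\lambda$. So each $\delta_j$ is either zero or bounded below independently of $\lambda$. If $\delta_j>0$ the term decays exponentially in $t_j$.

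Let $G_0$ be the set of $j$ with $\delta_j=0$. Then $G_0\subset G$, and for $j\in G_0$ we have $Q_j\lambda_+=0$ and $\alpha_j\le M_j$. These directions remain to be controlled.

### 3.3 A Gaussian estimate

Put $f_j(\xi)=\xi Q_j\xi$. For $j\in G_0$ the column in (12) is $\frac i2\nabla f_j$. So the integral in (12) has the form

$$\mathcal G=\int_{\mathbf R^r}e^{-2\pi\xi Y\xi}\bigwedge_{j\in G_0}df_j\wedge\psi ,\qquad Y=Y'+\sum_{j\in G_0}t_jQ_j ,$$

where $\psi$ is a polynomial form and $Y'\ge c>0$. We claim that

$$|\mathcal G|\le C\,\det Y^{-1/2}\prod_{j\in G_0}(1+t_j)^{-1/2},\tag{14}$$

$$\det Y\ge c'\prod_{j\in G_1}(1+t_j)\quad\text{for any set }G_1\text{ with }\bigwedge_{j\in G_1}df_j\not\equiv0,\tag{15}$$

$$|\mathcal G|\le C\,\|Y'\|^{1/2}\,(1+t_{\max})^{-1/2}\prod_{j\in G_0}(1+t_j)^{-1},\qquad t_{\max}=\max_{j\in G_0}t_j .\tag{16}$$

For (14), note that $|df_j|^2\le Cf_j\le C\,\xi Y\xi/(1+t_j)$, and that $\psi$ is bounded by a polynomial in $\xi Y\xi$.

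For (15), choose $\xi_0$ such that the vectors $v_j=Q_j\xi_0$, $j\in G_1$, are independent. The Cauchy–Schwarz inequality gives $Q_j\ge v_jv_j^t/f_j(\xi_0)$. In a basis containing the $v_j$, the matrix $Y$ therefore dominates a fixed multiple of the diagonal matrix with entries $1+t_j$ and $1$.

For (16) we may assume $\bigwedge_{G_0}df_j\not\equiv0$. Then (14) and (15) give $|\mathcal G|\le C\prod(1+t_j)^{-1}$. This settles the case $t_{\max}\le1$, but it just fails to be integrable. If $t_l=t_{\max}>1$, write

$$e^{-2\pi t_lf_l}\,df_l=-\frac1{2\pi t_l}\,d\,e^{-2\pi t_lf_l}$$

and integrate by parts. The forms $e^{-2\pi t_jf_j}df_j$ are closed, so the derivative falls only on $e^{-2\pi\xi Y'\xi}\psi$. Moreover $|Y'\xi|^2\le\|Y'\|\,\xi Y\xi$. Estimating as in (14), the factor $(1+t_l)^{-1/2}$ is replaced by $\|Y'\|^{1/2}/t_l$. With (15) this proves (16).

A related convergence property of Euler forms over cones of quadratic forms appears in [16].

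### 3.4 Removing the regulator

Since $\|Y'\|$ grows only linearly in the $t_j$ with $j\notin G_0$, the phase average of (11) is bounded by

$$Ce^{-c|\lambda|^2}\prod_{j\notin G_0}e^{-ct_j}\prod_{j\in G_0}(1+t_j)^{-1-\frac1{2k}} .\tag{17}$$

This is integrable in $t$ and summable over $\lambda$.

The regulator multiplies $F$ by the smooth function $e^{s\varphi}$, and multiplies the phase average by $e^{-4\pi s\sum m_jt_j}$. So (17) holds uniformly for bounded $s$ with ${\rm Re}\,s\ge0$. By dominated convergence $Z(s)$ is holomorphic for ${\rm Re}\,s>0$. Its limit at $s=0$ is the sum over charts of the integrals of the unregulated phase averages, and this sum does not involve $h$.

Any two compactifications are dominated by a third, and a regulator pulls back to a regulator. So the limit is also independent of the compactification. This proves (9). In the same way, passing to a finite cover of $\mathcal M$ multiplies $Z_u$ by the degree. For $r=1$ we recover the definition of [3].

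## 4. Metric dependence

### 4.1 Walls and active components

A *wall* for our correlator is a locus $Q_j\lambda_+=0$, where $Q_j\lambda\ne0$ and $-\frac12(\lambda,Q_j\lambda)\le M_j$. On such a locus the positive form $\alpha_j+\beta_j$ in $Q_j\lambda$ is at most $M_j$. Hence the walls are locally finite.

Call $D_j$ *active* if $M_j\ge0$ and $Q_j\lambda=0$ for some $\lambda\in\Gamma$. Call it *conformal* if $Q_j=0$, that is, if its monodromy is finite.

Off the walls, $\delta_j=0$ implies that $D_j$ is active and $Q_j\lambda=0$. On a compact set of period points that misses the walls, the nonzero $\delta_j$ are uniformly bounded below.

### 4.2 The variation

*Suppose that at each boundary point the active, nonconformal components through that point satisfy $\bigwedge df_j\not\equiv0$. Then off the walls $\partial_\epsilon Z_u$ is a sum of residues along the active conformal components. If there are none, $Z_u$ is locally constant.*

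To see this, use (8) and Stokes' theorem for large ${\rm Re}\,s$:

$$\partial_\epsilon Z(s)=-s\int h^s\;\bar\partial\log h\wedge\mathcal K,\qquad\bar\partial\log h=\bar\partial\varphi+\sum_lm_l\frac{d\bar z_l}{\bar z_l}.\tag{18}$$

The right side expands as in (11), with no increase of $\beta_l$ if the term $d\bar z_l/\bar z_l$ of $\bar\partial\log h$ is used. By section 3.2 the identity, integrated over $\epsilon$, continues to ${\rm Re}\,s>0$.

The determinant in (12) now has an extra column $(2Y\lambda-i\zeta,\dot\omega)$. This column does not depend on any $t_j$ with $\delta_j=0$, because $Q_j\lambda=0$ for those $j$. Let $G_0=\{j\in G:\delta_j=0\}$. We may assume $Q_j\neq0$ for $j\in G$, since otherwise the term vanishes. There are three cases.

• The term comes from $\bar\partial\varphi$, or from $d\bar z_l/\bar z_l$ with $\delta_l>0$. Then (17) applies, and the contribution is $O(s)$.

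• We have $\delta_l=0$ and $Q_l\ne0$. By hypothesis (15) holds for $G_1=G_0\cup\{l\}$. With (14) this gives the bound $(1+t_l)^{-1/2}\prod_{G_0}(1+t_j)^{-1}$. The contribution is $O(s^{1/2}|\log s|^k)$.

• We have $\delta_l=0$ and $Q_l=0$. Then $F$ is independent of $t_l$, and the average over $\arg z_l$ equals $\partial_{z_l}^{M_l}F|_{z_l=0}/M_l!$ up to $O(|z_l|)$. The $t_l$ integral gives $1/4\pi sm_l$, which cancels the prefactor $sm_l$ in (18). The other integrals converge by (16).

All these estimates are locally uniform in $\omega$, so we may let $s\to0$. Only the last case survives, which proves the statement.

The residue along $D_l$ involves only the charts meeting $D_l$. It is therefore continuous in $\omega$ away from the walls of those charts. If the poles are simple, the result is

$$\partial_\epsilon Z_u=-2\pi i\sum_{l}\int_{D_l}{\rm Res}\,\mathcal K ,\tag{19}$$

where the integral over $D_l$ is again defined by doing phase integrals first.

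## 5. The pure $SU(N)$ theory

### 5.1 The curve and the fluxes

The curve is

$$y^2=P(x)^2-4,\qquad P=x^N-\sum_{j=2}^Nu_jx^{N-j},$$

and $\Delta={\rm disc}(P-2)\,{\rm disc}(P+2)$. The $a^I$ are periods of $x\,d\log(P+y)/2\pi i$, and the $\partial a^I/\partial u_j$ are proportional to periods of $x^{N-j}dx/y$. From [4,5,6],

$$\Omega=d^ru\,\Big(\det\frac{\partial a}{\partial u}\Big)^{1-\chi/2}\Delta^{\sigma/8},\quad U=\sum p_ju_j,\quad V_I=\frac{\partial u_2}{\partial a^I},\quad T\propto2u_2-a\cdot V .$$

The last expression is the contact term of [4], rewritten using the homogeneity of the prepotential. It holds in every frame and makes $T+VY^{-1}V/8\pi$ invariant. Condition (ii) is clear from these formulae.

Let $w\in L$ lift the 't Hooft flux. Take $P$ real with widely separated real roots. Let $A^I$ encircle the first $I$ intervals on which $|P|\le2$, and let $B_I$ encircle the $I$-th gap. In this frame the characteristics of [4] are $\mu^I=-Iw/N$ and $\nu_I=K/2$. It follows that for every cycle

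$$\mathfrak m(\gamma)=\tfrac12\,\mathfrak q(\gamma)\,K-\tfrac1N\,{\rm wind}(\gamma)\,w .\tag{20}$$

Here ${\rm wind}(\gamma)\in\mathbf Z_N$ is the winding number of $P+y$. The mod 2 quadratic form $\mathfrak q$ equals $\frac12(n-n')$ on the lift of a circle enclosing $n$ roots of $P-2$ and $n'$ roots of $P+2$ [17]. Indeed, both sides of (20) obey the addition rule (6) and agree on the basis. The right side is invariant under monodromy.

In particular a *monopole cycle*, which surrounds two colliding roots, has $\mathfrak m=K/2$.

We can now check (i). The weight of $\Omega$ is $1-\chi/2=-b_2/2$. The group $\pi_1(\mathcal M)$ is generated by small loops around smooth points of $\Delta=0$. Near such a point, take $A^1$ to be the monopole cycle. The loop shifts $\tau_{11}$ by $1$. Since $(2\lambda^1)^2\equiv\sigma\bmod8$, each term of (3) is multiplied by $e^{-i\pi\sigma/4}$. This cancels the phase of $\Delta^{\sigma/8}$, and the other factors are unchanged. Thus (A) applies.

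### 5.2 Resolving the discriminant

Pass to the finite cover on which the roots of $P-2$ and of $P+2$ are ordered. Suppose these polynomials have multiple roots $x_\alpha$ of multiplicities $n_\alpha$. Then $\prod(x-x_\alpha)^{n_\alpha-1}$ divides $P'$, so

$$\sum_\alpha(n_\alpha-1)\le N-1 .\tag{21}$$

A variation of $P$ is an arbitrary polynomial of degree at most $N-2$. By (21) its jets of order $n_\alpha-2$ at the points $x_\alpha$ can be prescribed independently. The cover is therefore locally a product of a polydisc with the root spaces of type $A_{n_\alpha-1}$.

A *cluster* $c$ is a set of $n\ge2$ roots of one of the two polynomials. Blow up the loci where the roots of a cluster coincide, starting with the largest clusters. This gives a normal crossings divisor with components $D_c$, which meet only if the clusters are nested or disjoint [18]. Finally, compactify by adding components at infinity.

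Near a generic point of $D_c$ the roots in $c$ are $x_0+z\hat e_i$, where $z=0$ defines $D_c$. If $n$ is odd the limiting curve has compact type, so $Q_c=0$. If $n$ is even then $Q_c\propto\gamma_c\otimes\gamma_c$, where $\gamma_c$ lifts a circle around the cluster.

We need the order of $\Omega$ along $D_c$. The Vandermonde determinant gives

$$d^ru\sim z^{n(n+1)/2-1}\,\frac{dz}z,\qquad\Delta\sim z^{n(n-1)} .$$

The cluster bubbles off a curve of genus $g=\lfloor(n-1)/2\rfloor$. The differentials $z^{n/2-l-1}(x-x_0)^l\,dx/y$ with $0\le l<g$ tend to a basis of its holomorphic differentials. The differentials $(x-x_0)^l\,dx/y$ with $g\le l\le N-2$ complete them to a basis of the dualizing sheaf of the limiting curve. The $A$-periods of such a basis form an invertible matrix. Hence

$$\det\frac{\partial a}{\partial u}\sim z^{-(n-1)^2/8}\quad(n\text{ odd}),\qquad\det\frac{\partial a}{\partial u}\sim z^{-n(n-2)/8}\quad(n\text{ even}).$$

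The same argument shows that $\partial u/\partial a$ is bounded. So are the $a^I$, because $P+y$ stays away from $0$ and $\infty$ along the cycles. Thus $U,V,T$ have no pole along $D_c$.

Collecting powers, $\Omega\sim z^{d_n}dz/z$ with

$$d_n=\begin{cases}\frac{n-1}{16}\big[(n+1)(\sigma+10)+4\big],&n\text{ odd},\\[4pt]\frac1{16}\big[n^2(\sigma+10)+4(n-4)\big],&n\text{ even}.\end{cases}\tag{22}$$

This is the kind of $R$-charge counting used in [6,19]. The component $D_c$ is inactive for every correlator if $d_n>0$.

### 5.3 Piecewise constancy for $\sigma\ge-10$

Assume that $w$ has order $N$ modulo $NL$. We go through the boundary components.

• *Infinity.* Approach a component at infinity along a transverse disc, and rescale $x$ by the largest root of $P$. The roots of $P-2$ and $P+2$ have the same limits. These limits are not all equal, since their sum is zero. A small circle around one of them encloses $n$ roots of each polynomial, with $0<n<N$. Its lift $\gamma$ is pinched in the limit, so $Q\ge c\,\gamma\otimes\gamma$ by the Picard–Lefschetz formula. By (20), $\mathfrak m(\gamma)=\pm nw/N\ne0$. Hence $Q\lambda\ne0$ for all $\lambda$, and the component is inactive.

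• *Clusters with $n=2$.* Here $d_2=(\sigma+8)/4$ is positive unless $\sigma\le-8$. In that case $L$ is odd, since a simply connected spin four-manifold of $b_2^+=1$ has $\sigma=0$ [20]. Then $\mathfrak m(\gamma_c)=K/2\ne0$. So these components are inactive for every $\sigma$.

• *Clusters with $n\ge3$.* For $\sigma\ge-10$, (22) gives $d_n>0$, with the single exception $d_4=0$ at $\sigma=-10$.

It remains to check the hypothesis of section 4.2 for clusters of size four, which are not conformal. If several such components meet, then by normal crossings they meet at finite $u$, and the clusters are disjoint. By (21) they contain fewer than $2N$ branch points in all. The cycles $\gamma_c$ then do not disconnect the curve, so they are linearly independent. Since $f_c\propto(\gamma_c\cdot\xi)^2$, we have $\bigwedge df_c\not\equiv0$.

There are no active conformal components, and (B) follows.

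## 6. The Argyres–Douglas points of $SU(3)$

Now let $N=3$ and $w\not\equiv0\bmod3$. By section 5.3, only clusters of size three can be active. They are conformal and lie over the two points $u_2=0$, $u_3=\pm2$ of [21].

### 6.1 The variation at $\sigma=-11$

Choose a diagonal basis $H,E_1,\dots,E_{12}$ of $L$, with $H$ in the same half of the positive cone as $\omega$. Define the integer

$$\mathfrak n(\omega)=\sum(-1)^{(\lambda-K/2,\,K)},$$

where the sum is over the finitely many $\lambda\in L+K/2$ with $\lambda^2=-\frac34$ and $(\lambda,H)<0<(\lambda,\omega)$. We will show that, off the walls,

$$\partial_\epsilon Z_u=\mathfrak n(\omega)\sum_\pm c_\pm\,e^{\pm2p_3+S^2T_\pm}\,\Upsilon_\pm ,\tag{23}$$

$$\Upsilon_\pm=\sum_{\lambda\in L+\mu_\pm}e^{2\pi i(\lambda,\nu_\pm)-i\pi\tau_*\lambda^2-iV_\pm(S,\lambda)}\;\partial_\epsilon\,{\rm erf}\Big[\sqrt{2\pi Y_*}\,\Big(\lambda-\frac{iV_\pm S}{4\pi Y_*},\,\omega\Big)\Big].$$

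Here $\tau_*=e^{i\pi/3}$, $Y_*={\rm Im}\,\tau_*$, and $c_\pm,V_\pm,T_\pm$ are constants with $c_\pm V_\pm\ne0$. The characteristics $\mu_\pm,\nu_\pm$ are given by (20).

Along $D_c$ the curve splits into two tori. The small torus is branched over the three colliding roots. Let its period lattice be $\varpi(\mathbf Z+\tau\mathbf Z)$. Then $1/\varpi$ is a transverse coordinate, and $\tau$ identifies the open part of $D_c$ with $\mathcal H/\Gamma(2)$. The large torus is the fixed curve $\tilde y^2=x(x^3\mp4)$, of modulus $\tau_*$.

On $D_c$ the period matrix is ${\rm diag}(\tau,\tau_*)$. Inverting $\partial a/\partial u$ gives $V_1=0$, while $V_2=V_\pm$ is a nonzero multiple of the inverse period of the large torus. Hence $T=T_\pm$ is constant on $D_c$.

In terms of the small torus,

$$u_2\propto\varpi^{-4}E_4(\tau),\qquad u_3\mp2\propto\varpi^{-6}E_6(\tau).$$

To leading order $\Delta\propto\varpi^{-12}\eta^{24}$ and $\det(\partial a/\partial u)\propto\varpi$. Using $4E_4E_6'-6E_6E_4'\propto\eta^{24}$, we find to leading order

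$$\Omega\propto\varpi^{-11-\sigma}\,\eta(\tau)^{24+3\sigma}\,\frac{d\varpi}\varpi\wedge d\tau .$$

At $\sigma=-11$ the pole is simple, so (19) applies.

On $D_c$ the form $\Theta$ factors into two forms of rank one. In rank one, (2) is $\Phi=\frac12\,d\,{\rm erf}\big(\sqrt{\pi/2Y}\,v\big)$. The large torus has $d\bar\tau_*=0$, so it contributes $\frac12\Upsilon_\pm\,d\epsilon$. Both basic cycles of the small torus are monopole cycles. It therefore contributes the regularized integral

$$I(\omega)=\int_{\mathcal H/\Gamma(2)}\frac{d\tau}{\eta^9}\wedge\sum_{\lambda\in L+K/2}e^{i\pi(\lambda,K)}\,q^{-\lambda^2/2}\;\bar\partial\,{\rm erf}\big(\sqrt{2\pi Y}\,\lambda_+\big),$$

with $q=e^{2\pi i\tau}$ and $Y={\rm Im}\,\tau$.

We evaluate $I$ by the rank one methods of [3,22]. At $\omega=H$ the sum contains the factor $\vartheta_1(0|\tau)^{12}=0$, so $I(H)=0$. By (8) the integrand of $I(\omega)-I(H)$ is exact. Its primitive is obtained by replacing $\bar\partial\,{\rm erf}$ with the difference of the two error functions.

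Stokes' theorem leaves equal contributions from the three cusps. Write $\eta^{-9}=\sum c(n)q^n=q^{-3/8}+\cdots$. As $Y\to\infty$ the error functions become signs, and

$$I(\omega)\propto\sum_\lambda e^{i\pi(\lambda,K)}\,c(\lambda^2/2)\,\big[{\rm sgn}(\lambda,\omega)-{\rm sgn}(\lambda,H)\big].$$

The signs can differ only if $\lambda^2<0$. Since $\lambda^2\in-\frac34+2\mathbf Z$, only $\lambda^2=-\frac34$ contributes. The terms $\pm\lambda$ are equal because $K^2$ is odd. Thus $I$ is a nonzero constant times $\mathfrak n(\omega)$, and (23) follows.

### 6.2 The variation does not vanish

The class $2\lambda=3H-E_1-\dots-E_{12}$ is characteristic and has square $-3$. Across a generic point of its wall $\mathfrak n$ jumps by $\pm1$. So $\mathfrak n\ne0$ on an open set. In this set choose $\omega$ orthogonal to no nonzero rational class, and take any $\dot\omega\ne0$.

The two terms of (23) depend differently on $p_3$, so they cannot cancel. It is enough to show that $\Upsilon_+$ is not identically zero in $S$. Take $\zeta=V_+S/2\pi$ real and orthogonal to $\omega$. Then $\Upsilon_+$ is proportional to

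$$\sum_\lambda c_\lambda\,(2Y_*\lambda-i\zeta,\dot\omega)\,e^{-2\pi i(\lambda_-,\zeta)},$$

where the $c_\lambda$ are nonzero and decay like a Gaussian.

Suppose this vanishes, and put $f(\zeta)=\sum c_\lambda e^{-2\pi i(\lambda_-,\zeta)}$. Then $(\zeta,\dot\omega)f(\zeta)$ is bounded, so the mean of $|f|$ over large balls tends to zero. But the frequencies $\lambda_-$ are distinct, since $\omega$ is irrational. Hence $c_\lambda$ is the limit of the mean of $fe^{2\pi i(\lambda_-,\zeta)}$, and this is a contradiction. This proves (C) for $\sigma=-11$.

### 6.3 Lower signature

Let $\hat L$ be the lattice of a manifold with $\sigma<-11$. It is odd, hence diagonal. Some class $E$ among the $E_a$ and $H\pm E_1\pm E_2$ satisfies $(w,E)\equiv0\bmod3$. Indeed, if $(w,E_1)$ and $(w,E_2)$ are both nonzero mod 3, their signed sums take every value mod 3. This class has $E^2=-1$ and an odd orthogonal complement. Repeating the step, we may write

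$$\hat L=L\oplus\langle-1\rangle^{\oplus n},\qquad w\in L,$$

where $L$ has signature $-11$.

Take $\omega,\dot\omega,S$ in $L\otimes\mathbf R$. Each summand $\langle-1\rangle$ multiplies $\Theta$ by the Riemann theta constant $\vartheta_{\mathfrak q}$, and multiplies $\Omega$ by $\det(\partial a/\partial u)^{-1/2}\Delta^{-1/8}$. Thomae's formula [17] states that

$$\vartheta_{\mathfrak q}^8\propto\Big(\det\frac{\partial a}{\partial u}\Big)^4\Delta .$$

So the forms (7) for $\hat L$ and $L$ agree up to a nonzero constant, as in the blowup formula of [6]. Their residues along the $D_c$ therefore agree up to the same constant.

Choose $\omega$ and a correlator as in section 6.2, so that the sum of residues is nonzero. The charts meeting $D_c$ have only the walls $(\lambda,\omega)=0$ with $2\lambda$ characteristic in $\hat L$. Such a $\lambda$ has a nonzero component in $L\otimes\mathbf Q$, so $\omega$ lies on none of these walls. By continuity the sum of residues is nonzero on a neighborhood of $\omega$ in the space of period points of $\hat L$. Off the walls this sum is $\partial_\epsilon Z_u$. This completes the proof of (C).

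## 7. Conclusion: Open problems

Two features of the result suggest an interpretation.

• The bound $\sigma\ge-10$ in (B) is independent of $N$. For $b_2^+=1$ it is the inequality $c_1^2\ge\chi_h-3$ that appears in the superconformal simple type condition [23].

• The classes counted by $\mathfrak n(\omega)$ are those whose Seiberg–Witten moduli spaces have dimension zero, and the Seiberg–Witten invariants jump on the same walls.

We therefore expect the mixed Coulomb–monopole branches of [6] to have the variation opposite to (23). Invariance of the full Donaldson–Witten function would then amount to a sum rule equating $\mathfrak n(\omega)$ with a signed sum of Seiberg–Witten invariants. We have not proved this cancellation.

Two cases also remain open, although the integral exists in both by (A). For $N\ge4$ and $\sigma\le-11$ there are active conformal components, but we have not shown that their residues are nonzero. For flux of order less than $N$, components at infinity can be active, and the hypothesis of section 4.2 would have to be checked on a suitable compactification.
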